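\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}

\title{Optimal Bounds on the Velocity of Sound\\ and the ``Realistic'' Equation of State\\ for Arbitrary Relativistic Mass Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the largest velocity of sound $c$ that an ideal relativistic Bose--Fermi system can have at a given ratio of pressure $p$ to energy density $\rho$, whatever its mass distribution. The result covers all ideal resonance gases, as well as the event--anti-event system for which Burakovsky and Horwitz obtained $\rho=5p$, $c^2=0.20$ at small chemical and mass potentials. For arbitrary potentials the optimal bound is set by the cold Fermi gas. For zero potentials it is set by the thermal Fermi gas of a single mass, and every smaller positive value occurs. At $\rho=5p$ the bounds give $c^2<0.243$ and $c^2<0.221$, respectively. The second bound means that an effective mass defined by $p/\rho$ cannot decrease with temperature, a condition which the central HotQCD equation of state violates. We also determine all distributions with $c^2=1/5$ on a temperature interval, and obtain the event--anti-event equation of state without expanding in the potentials.
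\end{abstract}

\section{Introduction}

The expansion of the matter formed in a high-energy nuclear collision is governed by its velocity of sound. Landau's hydrodynamic theory \cite{Lan} used the ultrarelativistic value $c^2=1/3$. Hadronic matter is softer than this, since part of the energy supplied to it is stored in the masses of resonances. Following Hagedorn \cite{Hag}, one usually accounts for this by treating the system as an ideal gas with a distribution of masses.

Most results of this approach concern a particular distribution. Shuryak \cite{Shu} showed that a density of states proportional to $m^k$ gives
\begin{equation}
p,\rho\propto T^{k+5},\qquad c^2=\frac1{k+4},
\end{equation}
and later proposed $p\propto T^6$, $c^2=0.20$ as a ``realistic'' equation of state. Exponential and physical spectra were studied by Castorina {\it et al.} \cite{Cas}.

In 1994, Burakovsky and Horwitz \cite{BH} derived the realistic equation of state from the covariant statistical mechanics of off-shell events \cite{HSP,BH1}. Their calculation is a formal expansion in a chemical potential $\mu$ and a mass potential $\mu_K$. Subsequent work connected it with a linear spectrum, $k=1$ \cite{BH2}, and treated the high-temperature Bose gas of events \cite{BHS}.

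The inverse problem was taken up by Bir\'o {\it et al.} \cite{Bir1,Bir2}. They observed that, in the Boltzmann approximation, $p(T)$ is an invertible transform of the mass distribution, and derived bounds on the weight of small masses. They also asked whether an equation of state such as that of lattice QCD comes from a {\it positive} distribution.

General restrictions are known from kinetic theory. They include Taub's inequality \cite{Taub}, the bound $c^2\le1/3$ for the ideal gas (see \cite{Cal}), and Olson's bound $c^2\le(\rho-p/3)/(\rho+p)$, which is also applied to interacting matter \cite{Ols}. At $\rho=5p$ the last two allow $c^2$ to reach $1/3$ and $7/9$.

In this paper we remove both restrictions of ref.~\cite{BH}, the smallness of the potentials and the special form of the mass distribution, keeping exact quantum statistics. Section 3 gives the event--anti-event equation of state at finite potentials and corrects the velocity of sound of ref.~\cite{BH}. Sections 4 and 5 contain the main results, the optimal bounds \eqref{B1} and \eqref{B0}, which to our knowledge are new. Section 5 also shows that the linear spectrum is necessary for the realistic equation of state, and compares the bound with lattice QCD.

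\section{Relativistic system with distributed mass}

We consider a mixture of ideal gases whose components are distributed with a positive measure $d\tau$, independent of the temperature and the potentials. Each component has a mass $m\ge0$, a statistics $\eta$ ($+1$ for bosons, $-1$ for fermions), and values $q_1,\dots,q_r$ of the conserved charges. With $E^2=k^2+m^2$, its occupation number is
\begin{equation}
n=f_\eta\Big(\frac{E-\nu}T\Big),\qquad f_\eta(z)=\frac1{e^z-\eta},\qquad \nu=\sum_a\mu_aq_a .
\end{equation}
Writing $\int d\Gamma=\int d\tau\int d^3k/(2\pi)^3$, we have
\begin{equation}\label{def}
p=\int d\Gamma\,n\,\Pi,\quad \rho=\int d\Gamma\,nE,\quad N_a=\int d\Gamma\,nq_a,\qquad \Pi\equiv\frac{k^2}{3E}.
\end{equation}
We assume that these integrals converge and can be differentiated under the integral sign, and that the bosons have $\nu\le m$ and no condensate. The velocity of sound is $c^2=\delta p/\delta\rho$ for an adiabatic compression,
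\begin{equation}\label{adia}
\delta\rho=(\rho+p)\,\delta\xi,\qquad \delta N_a=N_a\,\delta\xi .
\end{equation}

\subsection{Event--anti-event system}

In ref.~\cite{BH} the states are counted with the measure $d^4k=m\,dm\,d^3k/E$ on the forward cone. The pressure and energy density of that paper are therefore given by \eqref{def}, with four sectors labelled by two independent signs:
\begin{equation}\label{event}
d\tau=A\,m\,dm,\qquad \nu=\pm\mu\pm\kappa m^2,\qquad \kappa=\frac{\mu_K}{2M},\qquad A=\frac{T_{\triangle V}}{2\pi M}.
\end{equation}
The constants $M$ and $T_{\triangle V}$ are the intrinsic mass scale and the mean passage interval of the events. The charges are $q_1=\pm1$ and $q_2=\pm m^2$.

For $\kappa\neq0$ the integrals over all masses do not exist, because $E-|\kappa|m^2$ is unbounded below. We therefore take $0\le m\le\Lambda$, with
\begin{equation}
\theta\equiv|\kappa|\Lambda<1 .
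\end{equation}
For fermions $\mu$ is arbitrary. For bosons, whose masses here extend to zero, positivity of $n$ requires $\mu=0$.

\section{Equation of state at finite chemical and mass potentials}

Under a common rescaling of $T$, $\mu$, $\Lambda$ and $1/\kappa$, the pressure of the system \eqref{event} is homogeneous of degree six. Combining Euler's relation with $\rho+p=(T\partial_T+\mu\partial_\mu+\kappa\partial_\kappa)p$, we obtain the exact identity
\begin{equation}\label{trace}
\rho-5p=2\kappa\frac{\partial p}{\partial\kappa}-\Lambda\frac{\partial p}{\partial\Lambda}.
\end{equation}
In particular, for $\kappa=0$ and $\Lambda=\infty$ one has $\rho=5p$ at every admissible $\mu$.

To find $p$ itself, consider the sector with $\varepsilon=E+\kappa m^2$, for either sign of $\kappa$. Its pressure is
\begin{equation}
\frac A{6\pi^2}\int_0^\infty d\varepsilon\,W(\varepsilon)f_\eta\Big(\frac{\varepsilon\pm\mu}T\Big),\qquad W(\varepsilon)=\int m\,dm\;k^3 .
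\end{equation}
Here $k^2=(\varepsilon-\kappa m^2)^2-m^2$, and the mass integral runs over $m\le\Lambda$, $m+\kappa m^2\le\varepsilon$.

Let $\varepsilon_0=\Lambda(1-\theta)$, so that $|\kappa|\varepsilon_0\le1/4$. For $\varepsilon<\varepsilon_0$ the mass runs from zero to the smallest positive root of $m+\kappa m^2=\varepsilon$, and this root lies below $\Lambda$. On this range
\begin{equation}
-\frac{d(k^2)}{d(m^2)}=1+2\kappa\varepsilon-2\kappa^2m^2=\sqrt{1+4\kappa\varepsilon+4\kappa^2k^2}>0 .
\end{equation}
Taking $k=\varepsilon t$ as the variable of integration, we find
\begin{equation}
W(\varepsilon)=\varepsilon^5g(\kappa\varepsilon),\qquad g(y)=\int_0^1\frac{t^4\,dt}{\sqrt{1+4y+4y^2t^2}} .
\end{equation}
For $\varepsilon\ge\varepsilon_0$ we use $k\le\varepsilon+\theta\Lambda$. The sum over the four sectors is then
\begin{align}
p&=\frac A{6\pi^2}\sum_\pm\int_0^{\varepsilon_0}d\varepsilon\,\varepsilon^5\big[g(\kappa\varepsilon)+g(-\kappa\varepsilon)\big]f_\eta\Big(\frac{\varepsilon\pm\mu}T\Big)+p_\Lambda,\label{exact}\\
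0&\le p_\Lambda\le\frac{A\Lambda^2}{6\pi^2}\sum_\pm\int_{\varepsilon_0}^\infty d\varepsilon\,(\varepsilon+\theta\Lambda)^3f_\eta\Big(\frac{\varepsilon\pm\mu}T\Big).
\end{align}
No expansion in $\mu/T$ or $\kappa$ has been made. The remainder $p_\Lambda$ is exponentially small when $\varepsilon_0-|\mu|\gg T$.

We now recover the case of ref.~\cite{BH}, by setting $\mu=0$ and letting $T\to0$. Since $g(y)=\frac15-\frac25y+\frac{32}{35}y^2+O(y^3)$, Eqs.~\eqref{exact} and \eqref{trace} give
\begin{equation}\label{low}
p=p_0T^6\big[1+\gamma\kappa^2T^2+O(T^4)\big],\qquad \rho=p_0T^6\big[5+9\gamma\kappa^2T^2+O(T^4)\big].
\end{equation}
For bosons $p_0=16A\zeta(6)/\pi^2$ and $\gamma=192\,\zeta(8)/\zeta(6)=96\pi^2/5$. For fermions these constants are multiplied by $31/32$ and $127/124$, respectively.

These expansions may be differentiated. Indeed, $p/T^6$ depends only on $\kappa T$ and $\Lambda/T$, and $\varepsilon\ge(1-\theta)E$. Hence its derivatives in $\kappa T$ are uniformly bounded, while those involving $\Lambda/T$ are exponentially small, and Taylor's theorem applies.

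Along an adiabat the ratio $N_2/(\partial p/\partial T)$ is constant, where $N_2=\partial p/\partial\kappa$. By \eqref{low} this means $d\ln\kappa/d\ln T=-3+O(T^2)$, and so
\begin{equation}\label{cor}
c^2=\frac{6+2\gamma\kappa^2T^2}{30+18\gamma\kappa^2T^2}+O(T^4)
=\frac15\Big(1-\frac{32\pi^2}{25}\,\frac{\mu_K^2T^2}{M^2}\Big)+O(T^4),
\end{equation}
the last form being for bosons. If $\mu_K$ is instead held fixed, the coefficient is $128\pi^2/25$. Eq.~\eqref{low} agrees with ref.~\cite{BH}. The coefficient $96/25$ given there for $c^2$ belongs, apart from a missing factor $\pi^2$, to $p/\rho$, which differs from $c^2$ at this order.

\section{Velocity of sound at arbitrary potentials}

We return to the general system of Section 2, with any mass distribution and any charges. Introduce the positive scalar product
\begin{equation}
(F,G)=\int d\Gamma\Big(-\frac{\partial n}{\partial E}\Big)FG .
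\end{equation}
Since $\Pi\,\partial n/\partial E=(k/3)\,\partial n/\partial k$, integration by parts in $k$ gives
\begin{equation}\label{parts}
(\Pi,E)=\rho+p,\qquad(\Pi,q_a)=N_a .
\end{equation}
A change of $T$ and the $\mu_a$ produces $\delta n=(-\partial n/\partial E)\,\psi$, where $\psi$ is a linear combination of $E$ and the $q_a$. Thus
\[
\delta\rho=(E,\psi),\qquad\delta N_a=(q_a,\psi),\qquad\delta p=(\Pi,\psi).
\]
By \eqref{parts}, the conditions \eqref{adia} say that $\psi=\delta\xi\,{\cal P}\Pi$, where ${\cal P}$ is the orthogonal projection on the span of $E$ and the $q_a$. Therefore,
\begin{equation}\label{proj}
(\rho+p)\,c^2=({\cal P}\Pi,{\cal P}\Pi)\le(\Pi,\Pi).
\end{equation}
This is the familiar fact that equilibrium sound is slower than sound with frozen internal variables \cite{LL}.

To bound the right-hand side, we regard the decreasing function $n(E)$ as a superposition of filled Fermi spheres, with weight $-\partial n/\partial E$. This decomposition, followed by Jensen's inequality, has been used by Bors and Sta\'nczy \cite{BS} for a different moment of the distribution function. In view of \eqref{parts},
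\begin{equation}
d\omega=\frac1{\rho+p}\Big(-\frac{\partial n}{\partial E}\Big)\frac{k^3E}{6\pi^2}\,dE\,d\tau
\end{equation}
is a probability measure. In terms of the squared velocity $s=k^2/E^2$,
\begin{equation}\label{s}
\frac{(\Pi,\Pi)}{\rho+p}=\frac13\int s\,d\omega .
\end{equation}
Integration by parts in the pressure gives
\begin{equation}
p=\frac1{6\pi^2}\int d\tau\int dE\Big(-\frac{\partial n}{\partial E}\Big)\int_0^k\frac{l^4\,dl}{\sqrt{l^2+m^2}}=(\rho+p)\int R(s)\,d\omega,
\end{equation}
where
\begin{equation}\label{R}
R(s)=\int_0^1\frac{s\,t^4\,dt}{\sqrt{1-s(1-t^2)}}=\frac1{8s}\Big[5s-3+3(1-s)^2\,\frac{{\rm artanh}\sqrt s}{\sqrt s}\Big].
\end{equation}
The integral form shows that $R$ is a power series in $s$ with positive coefficients. It is therefore increasing and convex on $[0,1]$, with $R(0)=0$ and $R(1)=1/4$. Jensen's inequality gives $p/(\rho+p)\ge R(\int s\,d\omega)$. Together with \eqref{proj} and \eqref{s}, this yields
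\begin{equation}\label{B1}
c^2\le\frac13\,R^{-1}\Big(\frac p{\rho+p}\Big).
\end{equation}
We see that {\it the bound \eqref{B1} holds for every mass distribution, every mixture of statistics, and all values of the potentials.} In particular, it holds for the event--anti-event system at any admissible $\mu$ and $\mu_K$.

The bound cannot be improved at any $0<p/\rho<1/3$. Take a single Fermi component with $q=1$ and $\mu>m$, and let $T\to0$. Then $-\partial n/\partial E$ concentrates on the Fermi surface, where $s=s_F=1-m^2/\mu^2$, and $p/(\rho+p)\to R(s_F)$. Moreover, $({\cal P}\Pi,{\cal P}\Pi)$ lies between $(\Pi,1)^2/(1,1)$ and $(\Pi,\Pi)$, and both tend to $(\rho+p)s_F/3$. Hence $c^2\to s_F/3$, for any chosen $s_F\in(0,1)$.

Eq.~\eqref{R} gives $R(0.729)\simeq0.1668>1/6$. Consequently,
\begin{equation}
c^2<0.243\qquad\mbox{whenever }\rho=5p .
\end{equation}
We remark that Schwarz's inequality, applied to $(\Pi,\Pi)=\frac53p-\int d\Gamma\,n\Pi^2/E$, gives the slightly weaker bound $c^2\le p(5\rho-3p)/[3\rho(\rho+p)]$. This is the velocity of sound of the Taub--Mathews gas \cite{Taub,Mat}.

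\section{Mass distribution and velocity of sound at zero potentials}

Now let all potentials vanish. We suppose that the system is symmetric under reversal of the charges, or has none, so that only $T$ varies along an adiabat. We also suppose that $p$ is finite for $0<T<T_{\max}\le\infty$, and that not all masses are zero. A component of mass $m$ contributes $T^4\varphi_\eta(m/T)/6\pi^2$ to the pressure, where
\begin{equation}\label{phi}
\varphi_\eta(x)=\int_x^\infty dz\,(z^2-x^2)^{3/2}f_\eta(z).
\end{equation}

The two statistics can be treated together. Iterating the identity $f_+(z)=f_-(z)+2f_+(2z)$, we get $f_+(z)=\sum_{j\ge0}2^jf_-(2^jz)$, and hence
\begin{equation}
\varphi_+(x)=\sum_{j=0}^\infty8^{-j}\varphi_-(2^jx).
\end{equation}
A boson of mass $m$ thus has the same pressure as a set of fermions with masses $2^jm$ and weights $8^{-j}$. Making this replacement for all bosons, and keeping the fermions as they are, defines a positive {\it reduced distribution} $d\sigma(m)$. With $\varphi\equiv\varphi_-$,
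\begin{equation}\label{red}
p=\frac{T^4}{6\pi^2}\int d\sigma(m)\,\varphi(m/T).
\end{equation}

Let $D=x\,d/dx$, and define
\begin{equation}
u(x)=-\frac{D\varphi}\varphi,\qquad v(x)=\frac{D^2\varphi}\varphi,\qquad\mbox{so that}\quad Du=u^2-v .
\end{equation}
We prove in Appendix A that $u$ increases from $0$ to $\infty$, with $u'(x)>0$ for $x>0$. We prove there also that $v=h(u)$, where $h$ is {\it strictly convex}, $h(0)=0$, and $h(u)/u\to\infty$ as $u\to\infty$.

Denote by $U$ and $V$ the averages of $u(m/T)$ and $v(m/T)$ with the normalized weight $\varphi(m/T)\,d\sigma$. Differentiating \eqref{red}, and using $\rho=T\,dp/dT-p$, we find
\begin{equation}\label{UV}
U=\frac{\rho-3p}p,\qquad T\frac{dU}{dT}=V-U^2,\qquad c^2=\frac{4+U}{12+7U+V}.
\end{equation}
By Jensen's inequality $V\ge h(U)$. Therefore,
\begin{equation}\label{B0}
c^2\le\frac{4+U}{12+7U+h(U)},\qquad U=\frac\rho p-3 .
\end{equation}
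The denominator is positive, being proportional to the specific heat of a Fermi gas of one mass. Equality holds if and only if $d\sigma$ is concentrated at a single mass.

Every smaller positive value of $c^2$ also occurs. To see this, mix massless fermions with fermions of mass $xT$, where $u(x)\ge U$, giving the latter the fraction $U/u(x)$ of the pressure. Then $V=U\,h(u(x))/u(x)$, which takes every value in $[h(U),\infty)$ as $x$ varies. Thus {\it \eqref{B0} describes the exact range of the velocity of sound at each value of $p/\rho$ in $(0,1/3)$.}

The bound has a simple meaning. Define an effective mass $m_*(T)$ by $u(m_*/T)=U(T)$. It is the mass of the Fermi gas which has the same $p/\rho$ at the same temperature. Differentiating this definition and using \eqref{UV}, we obtain
\begin{equation}\label{mono}
u'\Big(\frac{m_*}T\Big)\frac{dm_*}{dT}=V-h(U)\ge0 .
\end{equation}
So {\it the effective mass never decreases with temperature.}

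Fix $T_0$ and put $m_0=m_*(T_0)$. By \eqref{mono}, $U(T)\ge u(m_0/T)$ for $T>T_0$, and the opposite inequality holds for $T<T_0$. Integrating $d\ln(p/T^4)/d\ln T=U$, we find, on both sides of $T_0$,
\begin{equation}
\frac{p(T)}{p(T_0)}\ge\Big(\frac T{T_0}\Big)^4\frac{\varphi(m_0/T)}{\varphi(m_0/T_0)} .
\end{equation}
The values of $p$ and $\rho$ at one temperature therefore bound the pressure from below at all others. The bound is attained by the Fermi gas of mass $m_0$.

For numerical values we use the series \eqref{bes} and tables of Bessel functions \cite{AS}. They give
\begin{equation}\label{num}
(u,v)\simeq(1.497,\,0.069)\ \mbox{ at }x=2.5,\qquad(u,v)\simeq(1.940,\,1.062)\ \mbox{ at }x=3 .
\end{equation}
A convex function lies above the extension of any of its chords, so $h(2)>1.19$. Hence
\begin{equation}
c^2<0.221\qquad\mbox{whenever $\rho=5p$ and the potentials vanish.}
\end{equation}
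The realistic value $0.20$ is only about 10\% below the largest possible one.

\subsection{Uniqueness of the realistic mass distribution}

Suppose that $c^2=1/5$ on some interval of temperatures, however short. With $\beta=1/T$, write \eqref{red} as
\begin{equation}
p=\int_0^\infty\frac{G(E)\,dE}{e^{\beta E}+1},\qquad G(E)=\frac1{6\pi^2}\int_{m\le E}d\sigma(m)\,(E^2-m^2)^{3/2}.
\end{equation}
The function $G(E)/E^3$ is nondecreasing, and $p$ is analytic for ${\rm Re}\,\beta>1/T_{\max}$. Our assumption reads $Tp''=5p'$, so that $p=a_1T^6+a_2$ on the interval. By analyticity this holds for all $T<T_{\max}$, and the limit $T\to0$ gives $a_2=0$.

A linear distribution $d\sigma_0=A_0\,m\,dm$, with a suitable $A_0$, has the same pressure. Let $G_0$ correspond to it, and put
\begin{equation}
H(\beta)=\beta^4\int_0^\infty dE\,e^{-\beta E}\big[G(E)-G_0(E)\big].
\end{equation}
Since $G/E^3$ and $G_0/E^3$ are nondecreasing, $H$ is a difference of two positive nonincreasing functions of $\beta$. It is therefore bounded on $[\beta_1,\infty)$ for any $\beta_1>1/T_{\max}$. Expanding the Fermi factor, we can write the equality of the two pressures as
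\begin{equation}
H(\beta)=\sum_{j=2}^\infty(-1)^jj^{-4}H(j\beta).
\end{equation}
On that half-line, then, $\sup|H|\le(\zeta(4)-1)\sup|H|$, which forces $H=0$. (This step takes the place of M\"obius inversion \cite{Chen}.) Uniqueness of the Laplace transform gives $G=G_0$.

Finally, $\int_0^{\sqrt y}G(E)(y-E^2)^{-1/2}E\,dE$ is a constant multiple of $\int_{m^2\le y}(y-m^2)^2d\sigma$. Three derivatives in $y$ recover $d\sigma$, so $d\sigma=d\sigma_0$. Conversely, a linear $d\sigma$ gives $p\propto T^6$ by scaling.

We conclude that {\it $c^2=1/5$ on a temperature interval if and only if the reduced distribution is linear.} For a purely bosonic system the same argument applies directly to $d\tau$, with all signs in the expansion equal. For either pure statistics, the measure $m\,dm$ of \eqref{event} is thus the only one which gives the realistic equation of state. For any mixture, a mass gap, a mass cutoff or a single sharp mass prevents that equation from holding exactly on any interval.

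\subsection{Comparison with lattice QCD}

The trace anomaly $\Delta=(\rho-3p)/T^4$ satisfies, by \eqref{UV},
\begin{equation}
T\frac{d\Delta}{dT}=\frac p{T^4}\,V\ge\frac p{T^4}\,h(U).
\end{equation}
Since $h$ is convex and $h(0)=0$, the first pair of values in \eqref{num} shows that $h(U)>0$ for all $U\ge3/2$. Thus, for every mass distribution, $\Delta$ increases strictly wherever $\rho\ge4.5\,p$.

The HotQCD equation of state \cite{Hot} starts from $p/T^4=0.439$ at $T=130$ MeV, and its $\Delta$ reaches a maximum of $4.05(15)$ at $T\simeq204$ MeV. Since $d(p/T^4)/d\ln T=\Delta$, the central values imply, at the maximum,
\begin{equation}
\frac p{T^4}\le0.439+4.05\ln\frac{204}{130}<2.27,\qquad\frac\rho p>4.78 .
\end{equation}
This contradicts the condition just found. No positive, temperature-independent distribution of bosons and fermions can reproduce this curve near its maximum. For this equation of state, the answer to the question of ref.~\cite{Bir1} is negative. We have used the published central values and have not analyzed the correlated lattice errors.

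\section{Concluding remarks}

We have extended the equation of state of ref.~\cite{BH} to finite potentials, and shown that at zero potentials its value $c^2=1/5$ singles out the linear reduced distribution. For all mass distributions we have found the best possible upper bounds on $c^2$ in terms of $p/\rho$, namely \eqref{B1} at arbitrary potentials and \eqref{B0} at zero potentials.

The bounds assume an ideal system with a positive distribution that does not depend on the state. They need not hold in the presence of repulsive forces, mean fields or temperature-dependent masses. A violation of \eqref{B0} is therefore evidence for effects beyond the ideal resonance gas, and cannot be removed by adding resonances or by changing their masses.

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove the properties of $u$ and $h$ used in Section 5. The method, which transfers convexity through a kernel with positive minors, comes from the theory of total positivity \cite{Kar}. All the required steps are given here.

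Let $f=1/(e^z+1)$, and let $D$ act as $z\,d/dz$ on functions of $z$. Define
\begin{equation}
a(z)=-\frac{Df}f=z(1-f),\qquad b(z)=\frac{D^2f}f=z^2(1-f)\tanh\frac z2-a(z).
\end{equation}
Using $f'=-f(1-f)$, one finds
\begin{equation}
a'=(1-f)(1+zf)>0,\qquad\frac{b'}{a'}=2z\tanh\frac z2+\frac{z^2}{e^z+1+z}-1 .
\end{equation}
In the last expression, the derivative of the first term is at least $2\tanh(z/2)$, and that of the second is at least $-z^2/(e^z+1)$. Hence, for $z>0$,
\begin{equation}\label{conv}
\frac d{dz}\,\frac{b'}{a'}\ge\frac{2(e^z-1)-z^2}{e^z+1}>0,
\end{equation}
so that $b$ is a strictly convex function of $a$.

Put $Q(x,z)=(z^2-x^2)_+^{3/2}$, where the subscript denotes the positive part. From $\varphi(x)=x^4\int_1^\infty(t^2-1)^{3/2}f(xt)\,dt$ it follows that $(4-D)^i\varphi=\int dz\,Q\,(-D)^if$. For $i=0,1,2$ this reads
\begin{equation}\label{mom}
\varphi(x)\,\big(1,\;4+u,\;16+8u+v\big)=\int_0^\infty dz\,Q(x,z)f(z)\,\big(1,\;a,\;b\big).
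\end{equation}
Thus $4+u$ is the mean of $a$ with the normalized weight $Qf$. Its derivative $u'(x)$ is the covariance of $a$ with $\partial_x\ln Q=-3x/(z^2-x^2)$. Both functions increase strictly in $z$ for $z>x$, so $u'(x)>0$.

Next we show that $\det[Q(x_i,z_j)]\ge0$ for $0\le x_1<x_2<x_3$ and $z_1<z_2<z_3$. If $z_1\le x_1$, the first column vanishes. Otherwise divide each column by its first entry, so that it takes the form $(1,r,\tilde r)$. Here $r=Q(x_2,z)/Q(x_1,z)$ is nondecreasing in $z$, and
\begin{equation}
\tilde r=\big(\lambda r^{2/3}-\lambda+1\big)_+^{3/2},\qquad\lambda=\frac{x_3^2-x_1^2}{x_2^2-x_1^2}>1 .
\end{equation}
The derivative $d\tilde r/dr=\lambda\big(\lambda-(\lambda-1)r^{-2/3}\big)_+^{1/2}$ is nondecreasing. Hence $\tilde r$ is convex in $r$, and the determinant is nonnegative. It is strictly positive on the open set $x_1<z_1<x_2<z_2<x_3<z_3$, where the matrix is triangular.

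We now form the determinant of \eqref{mom} at $x_1,x_2,x_3$. Row operations on the left, and the Cauchy--Binet formula on the right, give
\begin{equation}
\prod_i\varphi(x_i)\,\det\begin{pmatrix}1\\u(x_i)\\v(x_i)\end{pmatrix}
=\int\limits_{z_1<z_2<z_3}\!\!d^3z\;\det[Q(x_i,z_j)]\,\prod_jf(z_j)\,\det\begin{pmatrix}1\\a(z_j)\\b(z_j)\end{pmatrix}.
\end{equation}
The last determinant is positive by \eqref{conv}, so the left-hand side is positive. This is the strict convexity of $v$ as a function of $u$.

At $x=0$, integration by parts in \eqref{mom} gives $u=v=0$, so $h(0)=0$. Finally, expansion of $f$ in \eqref{phi} gives
\begin{equation}\label{bes}
\begin{gathered}
\varphi=3x^2\sum_{j=1}^\infty\frac{(-1)^{j+1}}{j^2}K_2(jx),\qquad
u\varphi=3x^3\sum_{j=1}^\infty\frac{(-1)^{j+1}}jK_1(jx),\\
(v+4u)\varphi=3x^4\sum_{j=1}^\infty(-1)^{j+1}K_2(jx).
\end{gathered}
\end{equation}
For $x\to\infty$ the first terms dominate, so that $u\sim x$ and $v\sim x^2$. Hence $u\to\infty$ and $h(u)/u\to\infty$.

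\end{document}
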